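\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
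\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Vertex-primitive $2$-arc-transitive graphs of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex-transitive graph is $2$-arc-transitive when the stabiliser of a vertex is $2$-transitive on its neighbours. In 1988 Praeger showed that a finite primitive group with a $2$-transitive suborbit has a regular normal subgroup or is almost simple, and in Problem 11.80 of the Kourovka Notebook she asked for a description of the almost simple examples. This paper gives such a description, for all simple socles and for both graphs and digraphs, when the valency exceeds $625$. Apart from the complete graphs, the Odd graphs and two further explicit families, the vertex stabiliser is itself almost simple. In the classical groups such a stabiliser is non-geometric, and in the exceptional groups the valency is bounded.
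\end{abstract}
\maketitle

\section{Introduction}

A path with two edges in a digraph is either directed, as in $u\to v\to w$, or alternating, as in $u\leftarrow v\to w$. Vertex-primitive groups that are transitive on the directed paths have received much attention since Giudici, Li and Xia \cite{GLX} found the first examples other than directed cycles. The Giudici--Xia conjecture \cite{GX} asserts that these examples are never $3$-arc-transitive. It has been verified for several families of almost simple groups, including the symplectic groups by Chen, Giudici and Praeger \cite{CGP}, and the exceptional groups, where the proof was completed by Chen and Yin \cite{CY}.

Transitivity on the alternating paths is an older subject, going back to Manning. It means that a vertex stabiliser is $2$-transitive on the out-neighbours, so that the group has a \emph{$2$-transitive suborbit}. The digraphs of \cite{GLX} have this property, and for undirected graphs it is the same as $2$-arc-transitivity. Following the work of Cameron \cite{Cam72} and Knapp \cite{Knapp}, Praeger \cite{P88} proved that a primitive group with a $2$-transitive suborbit either has a regular normal subgroup or is almost simple. The graphs of the first kind were analysed by Ivanov and Praeger \cite{IP} and Baddeley \cite{Bad}. For the second kind, Praeger \cite[Problem 11.80]{Kou} asked for which simple groups a classification is feasible, and for as explicit a description of the examples as possible.

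Earlier work on this problem has concentrated on particular valencies, local actions or socles. Suborbits of length $3$, $4$ and $5$ are classified in \cite{Wong}, \cite{Wang4} and \cite{F5}, the $4$-arc-transitive graphs in \cite{Li}, and soluble local actions are studied in \cite{WangS}. The alternating groups are treated by Praeger and Wang \cite{PW}, and the $2$-arc-transitive graphs of Suzuki, Ree and two-dimensional linear groups in \cite{FP,HNP}. Here we deal with all simple groups and all $2$-transitive local actions of degree greater than $625$.

\begin{theorem}\label{main}
Let $G$ be a finite almost simple primitive group with socle $L$. Suppose that $G_v$ is $2$-transitive on a suborbit of length $d>625$, and let $\Gamma$ be the corresponding graph or digraph. Then one of the following holds:
\begin{description}
\item[(a)] $\Gamma$ is complete, and $L=\A_{d+1}$ or $\PSL_2(d)$;
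\item[(b)] $\Gamma$ is the Odd graph of valency $d$, and $L=\A_{2d-1}$;
\item[(c)] $d$ is prime, $G=\Sy_d$ and $G_v=\AGL_1(d)$;
\item[(d)] $d=n^2$ with $n=r^m$ for an odd prime $r$, $L=\PSL_n^\epsilon(q)$, and $L_v=r^{2m}{:}\Sp_{2m}(r)$ is a $\mathcal C_6$-subgroup;
\item[(e)] $G_v$ is almost simple, and either $L=\A_n$ and $G_v$ is primitive of degree $n$, or $L$ is classical and $G_v$ is a $\mathcal C_9$-subgroup;
\item[(f)] $G_v$ is almost simple, $L$ is an exceptional group of Lie type, and $d$ is less than an absolute constant.
\end{description}
\end{theorem}

Here $\PSL^+=\PSL$ and $\PSL^-=\PSU$. Cases (a)--(e) all occur with unbounded valency, and in (c) and (d) we determine all the suborbits in question. No novelty is claimed for the examples in (a)--(c). Those in (d) come from Weil representations, and we have not found them in the literature.

\begin{theorem}\label{weil}
Let $n=r^m\ge27$ with $r$ an odd prime, and let $p\ne r$ be a prime of multiplicative order $j$ modulo $r$. Put $(\epsilon,q)=(+,p^j)$ if $j$ is odd, and $(\epsilon,q)=(-,p^{j/2})$ if $j$ is even. In its primitive action on the cosets of $r^{2m}{:}\Sp_{2m}(r)$, the group $\PSL_n^\epsilon(q)$ has exactly $e-1$ suborbits of length $n^2$ that are $2$-transitive, where
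\[
e=\frac{q-\epsilon}{2\gcd(n,q-\epsilon)}\quad\text{if $q$ is odd},\qquad e=\frac q2\quad\text{if $q$ is even}.
\]
If $q$ is even, then all of them are self-paired. If $q$ is odd, then one is self-paired when $q\equiv\epsilon\pmod4$, and none otherwise.
\end{theorem}

Theorem~\ref{main} also decides, for arbitrary primitive groups, when a long $2$-transitive suborbit is faithful.

\begin{corollary}\label{faithful}
Let $G$ be a finite primitive group such that $G_v$ is $2$-transitive on a suborbit $\Delta$ of length greater than $625$. Then $G_v$ acts faithfully on $\Delta$, unless the corresponding graph is an Odd graph.
\end{corollary}

These results leave part of Praeger's problem open. Valencies at most $625$ are not covered, and we do not compute the constant in (f). Case (e) is not reduced to a list: for a given pair $(G,G_v)$ the examples are found by Lemma~\ref{basic}, and Remark~\ref{many} shows that their existence depends on how irreducible modules restrict to subgroups. The paper does not address the Giudici--Xia conjecture.

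\medskip\noindent
\textit{Concepts used above and strategy of the proof:}\quad
A group is \emph{almost simple} if it lies between a nonabelian simple group and its automorphism group. By Aschbacher's theorem \cite{Asch}, a maximal subgroup of a classical group belongs to one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$, or to the class $\mathcal C_9$ of absolutely irreducible almost simple subgroups. There are some extra subgroups when graph automorphisms of $\Sp_4(2^f)$ or $\POm_8^+(q)$ are present.

As in \cite{CGP}, we compare the stabilisers of two consecutive arcs, and then work through the maximal subgroups. After the preliminaries in Section~\ref{s:prelim}, we show in Section~\ref{s:local} that the generalised Fitting subgroup of $G_v$ has one of three forms. This step adapts standard arguments from the theory of Wielandt, Thompson and Knapp. In Section~\ref{s:main} we use it to remove most maximal subgroups together. The almost simple geometric subgroups need a different idea: the socles of two adjacent vertex stabilisers share a parabolic subgroup, and this forces a Steinberg module to appear in a module that is too small to contain it. Section~\ref{s:proof} collects the results. The proofs rely on the classification of finite simple groups, but on no new computer calculations.

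\medskip
We finish with the remaining terminology. All groups are finite. A \emph{suborbit} of a transitive group $G$ on $\Omega$ is an orbit $\Delta=w^{G_v}$ of a stabiliser $G_v$. It defines an \emph{orbital digraph} with arc set $(v,w)^G$ and valency $|\Delta|$. The in-neighbours of $v$ form the \emph{paired} suborbit $\Delta^*$. If $\Delta^*=\Delta$, then $\Delta$ is \emph{self-paired} and we regard the digraph as a graph. The \emph{Odd graph} of valency $d$ has as vertices the $(d-1)$-subsets of a $(2d-1)$-set, two being adjacent when they are disjoint.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
For a group $X$ and a prime $t$, we write
\begin{itemize}
\item $O_t(X)$ for the largest normal $t$-subgroup, and $F(X)$ for the Fitting subgroup;
\item $E(X)$ for the product of the \emph{components}, that is, of the subnormal quasisimple subgroups;
\item $F^*(X)=E(X)F(X)$, and $X^{(\infty)}$ for the last term of the derived series.
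\end{itemize}
The types of geometric subgroups are named as in \cite{KL}. Linear, unitary, symplectic and orthogonal socles are taken in dimension at least $2$, $3$, $4$ and $7$ respectively.

\subsection{Graph theoretic results}
In this subsection $G$ is a non-regular primitive group on $\Omega$, and $v,w\in\Omega$ are distinct. The first lemma is standard; compare \cite[Lemma 2.1]{F5}.

\begin{lemma}\label{basic}
No nontrivial subgroup is normal in both $G_v$ and $G_w$. Moreover, if $B$ is a non-normal maximal subgroup of $G_v$, then the following hold.
\begin{description}
\item[(i)] The suborbits equivalent to the coset space $[G_v:B]$ correspond bijectively to the fixed points of $B$ other than $v$.
\item[(ii)] For $x\in N_G(B)\setminus B$, the point $v^x$ is such a fixed point, and its suborbit is self-paired if and only if $x^2\in B$.
\item[(iii)] If all $G$-conjugates of $B$ in $G_v$ are $G_v$-conjugate, then $N_G(B)/B$ is regular on the fixed points of $B$.
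\end{description}
\end{lemma}

\begin{proof}
The maximal subgroups $G_v$ and $G_w$ are distinct and so generate $G$. This gives the first statement, and also shows that $G_{vw}=B$ if $B$ fixes $w$. As $B$ has just one fixed point on $[G_v:B]$, we obtain (i). Part (ii) follows because the suborbits containing $v^x$ and $v^{x^{-1}}$ are paired. For (iii), if $B$ fixes $v^x$ then $B^{x^{-1}}=B^h$ for some $h\in G_v$, and $hx\in N_G(B)$ maps $v$ to $v^x$.
\end{proof}

\begin{theorem}[{Cameron \cite[Section 1]{Cam72}, Knapp \cite[Section 3]{Knapp}}]\label{knapp}
If $G_v$ is $2$-transitive on a suborbit $\Delta$, then the groups induced by $G_v$ on $\Delta$ and on $\Delta^*$ are permutation isomorphic.
\end{theorem}

\begin{theorem}[{Bender; see \cite[Section 10.1]{KS}}]\label{bender}
If $F^*(G_v)\le G_w$ and $F^*(G_w)\le G_v$, then $F^*(G_v)$ has prime power order.
\end{theorem}

\subsection{$2$-transitive groups}
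We use the classification of $2$-transitive groups, see \cite[Tables 7.3 and 7.4]{Cam99}. If such a group is almost simple of degree $d>625$, with socle $S$ and point stabiliser $Y$, then it appears in Table~\ref{t:2tr}. In lines 2--5 the subgroup $Y\cap S$ is parabolic, with trivial centre and unipotent radical $U$. In line 2 the group lies in $\mathrm{P}\GamL_m(Q)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
Line&$S$&$d$&$F^*(Y)$\\ \hline
1&$\A_d$&$d$&$\A_{d-1}$\\
2&$\PSL_m(Q)$&$(Q^m-1)/(Q-1)$&$U$\\
3&$\PSU_3(Q)$&$Q^3+1$&$U$\\
4&$\Sz(Q)$&$Q^2+1$&$U$\\
5&$\Ree(Q)$&$Q^3+1$&$U$\\
6&$\Sp_{2m}(2)$, $m\ge6$&$2^{m-1}(2^m\pm1)$&$\Omega^\pm_{2m}(2)$\\ \hline
\end{tabular}
\medskip
\caption{Almost simple $2$-transitive groups of degree $d>625$}\label{t:2tr}
\end{table}

If the group is affine of degree $d=r^k>625$, with $r$ prime, then its point stabiliser $Y\le\GL_k(r)$ satisfies one of the following:
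\begin{description}
\item[(H1)] $Y\le\GamL_1(d)$;
\item[(H2)] $k=ab$, $a\ge2$, and $Y\le\GamL_a(r^b)$ has a normal subgroup $\SL_a(r^b)$, $\Sp_a(r^b)$, or $\mathrm G_2(2^b)$ with $(a,r)=(6,2)$;
\item[(H3)] $d=3^6$ and $Y=\SL_2(13)$, or $d\in\{29^2,59^2\}$ and $\SL_2(5)\trianglelefteq Y$.
\end{description}
In particular $Y$ has at most one nonabelian composition factor. Let
\[
\mathcal X=\{\C_2,\ \C_3,\ \A_t\ (t\ge5),\ \PSL_3(2),\ \PSL_3(3),\ \PSL_3(5),\ \PSL_5(2),\ \PSU_4(2),\ \Sp_6(2),\ \Omega_8^+(2)\}.
\]

\begin{lemma}\label{hering}
Let $Y\le\GL_k(r)$ be transitive on the nonzero vectors, where $r^k>625$. If all composition factors of the image of $Y$ in $\PGL_k(r)$ lie in $\mathcal X$, then $k\le2$.
\end{lemma}

\begin{proof}
In (H2) the assumption would give $r^k\le125$, and in (H3) it gives $k=2$. In (H1) the image is a $\{2,3\}$-group, and is transitive of degree $(r^k-1)/(r-1)$. For $k\ge3$ this degree has a prime divisor greater than $3$ by Zsigmondy's theorem.
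\end{proof}

\begin{lemma}\label{parchar}
Let $H$ be almost simple with socle $S$, and let $A$ and $B$ be point stabilisers for $2$-transitive actions of $H$ of degree greater than $625$, as in one of lines $2$--$5$ of Table~\ref{t:2tr}. Then every isomorphism $A\to B$ maps $A\cap S$ onto $B\cap S$.
\end{lemma}

\begin{proof}
Since $|A\cap S|=|B\cap S|$, it is enough to identify $B\cap S$ from its order and the abstract group $B$. Note that $U=F^*(B)$.

Suppose that $S$ has twisted rank one. Then $B/U\le\GamL_1(Q_1)$, where $Q_1=Q^2$ in line 3 and $Q_1=Q$ otherwise, so $Q_1\ge27$. The group $(B\cap S)/U$ has index at most $3$ in $\GL_1(Q_1)$. An element inducing a field automorphism of order $j\ge2$ has order at most $j(Q_1^{1/j}-1)<(Q_1-1)/3$. Hence $(B\cap S)/U$ is the only cyclic subgroup of its order in $B/U$.

Now let $S=\PSL_m(Q)$ with $m\ge3$. Then $B^{(\infty)}=U{:}\SL_{m-1}(Q)$. The group $B\cap\PGL_m(Q)$ consists of the elements whose action on $U$ commutes with $\End_{B^{(\infty)}}(U)=\FF_Q$. It is cyclic modulo $B^{(\infty)}$, and $B\cap S$ lies between the two, so $B\cap S$ is determined by its order.
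\end{proof}

\begin{lemma}\label{second}
Let $r$ be prime, $k\ge2$, $N=\FF_r^k$ and $\SL_k(r)\le Y\le\GL_k(r)$. If $k\le3$, assume that $Y$ contains a non-identity scalar. Let $P$ be the stabiliser in $Y$ of a $1$-space or a hyperplane, and let $U=O_r(P)$. If $N_1\ne N$ is a normal subgroup of $N{:}P$ of order $r^k$, then $P$ stabilises a $1$-space $Z$ and $N_1=ZU$.
\end{lemma}

\begin{proof}
We have $N_1\le NU$, and $U$ is minimal normal in $P$ of order $r^{k-1}$. Thus $NN_1=NU$, and $Z=N\cap N_1$ is a $P$-invariant $1$-space. Now $NU/Z$ is the direct sum of the irreducible $P$-modules $N/Z$ and $ZU/Z$. For $k\ge4$ these are the natural module for $\SL_{k-1}(r)$ and its dual. For $k\le3$ a non-identity scalar centralises only the second. So they are not isomorphic, and $N_1/Z=ZU/Z$.
\end{proof}

\subsection{Maximal subgroups of groups of Lie type}
The maximal subgroups that are not almost simple are known. For classical groups they are listed in \cite{Asch,BHR,Kl,KL}, and for exceptional groups in \cite[Theorem 2]{LS90}, \cite{CLSS} and \cite[Tables 5.1 and 5.2]{LSS}. Part (i) below follows from the Borel--Tits theorem, and the other parts are read from these lists.

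\begin{proposition}\label{lists}
Let $G$ be almost simple with socle $L$ of Lie type over $\FF_q$, where $q=p^f$. Let $H$ be a core-free maximal subgroup that is neither parabolic nor almost simple.
\begin{description}
\item[(i)] $O_p(H\cap L)=1$.
\item[(ii)] Modulo its centre, each component of $H$ is $\A_5$, $\A_6$, or of Lie type in characteristic $p$. For $m\ge6$, the groups $\Sp_{2m}(2)$ and $\Omega^\pm_{2m}(2)$ do not both arise in this way.
\item[(iii)] If $H$ has exactly one component, then $H/E(H)$ is soluble.
\item[(iv)] If $H$ has no component, then $H$ is a $\mathcal C_6$-subgroup or one of the following:
\begin{enumerate}
\item the normaliser of a maximal torus: of type $\GL_1^\epsilon(q)\wr\Sy_n$, $\GO_2^\pm(q)\wr\Sy_{n/2}$, or $\GL_1^\epsilon(q^n)$ with $n$ prime; or a novelty for $\Sp_4(2^f)$ or $\POm_8^+(q)$; or a group in \cite[Table 5.2]{LSS};
\item a subgroup of type $\GO_1(p)\wr\Sy_n$, the novelty $2^{3+6}{:}\PSL_3(2)$ of $\POm_8^+(p)$, or the normaliser of one of $2^3.\SL_3(2)$, $3^3.\SL_3(3)$, $3^{3+3}.\SL_3(3)$, $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$;
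\item a reductive or subfield subgroup defined over $\FF_2$ or $\FF_3$, all of whose factors of Lie type are soluble.
\end{enumerate}
\end{description}
In \textup{(1)--(3)}, all nonabelian composition factors of $H$ lie in $\mathcal X$.
\end{proposition}

\section{The structure of a vertex stabiliser}\label{s:local}

In this section $G$ need not be almost simple.

\begin{hypothesis}\label{hyp}
Let $G$ be primitive on $\Omega$, let $H=G_v$, and let $\Delta=w^H$ be a $2$-transitive suborbit of length $d>625$. Choose $g$ in the socle of $G$ with $v^g=w$, and put $u=v^{g^{-1}}$, so that $\Delta^*=u^H$. Let $A=G_{uv}$ and $B=G_{vw}=A^g$. Let $K$ and $K^*$ be the kernels of $H$ on $\Delta$ and $\Delta^*$, and let $Y=B^\Delta$.
\end{hypothesis}

By Theorem~\ref{knapp}, this hypothesis is preserved when $\Delta$ and $\Delta^*$ are interchanged, and $A/K^*\cong Y$.

\begin{proposition}\label{types}
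Suppose that Hypothesis~\ref{hyp} holds. After interchanging $\Delta$ and $\Delta^*$ if necessary, $H$ has one of the following types.
\begin{description}
\item[(I)] $H^\Delta$ is almost simple, and $H$ has normal quasisimple subgroups $N$ and $N^*$ inducing the socles of $H^\Delta$ and $H^{\Delta^*}$.
\item[(II)] $H^\Delta$ is affine of degree $r^k$, the group $N=O_r(H)$ is regular on both $\Delta$ and $\Delta^*$, and $C_H(N)=N\times K=N\times K^*$.
\item[(III)] $F^*(H)=O_t(H)\le K\cap K^*$ and $O_t(Y)\ne1$, for some prime $t$.
\end{description}
In types \textup{(I)} and \textup{(II)}, conjugation by $g^{-1}$ embeds $K$ as a normal subgroup of $A/K^*\cong Y$.
\end{proposition}

\begin{proof}
Put $X=F^*(H)$, and suppose first that $X\le K\cap K^*$. Then $X\le G_w$ and $X^g\le B\le G_v$, so $X=O_t(H)$ for some prime $t$ by Theorem~\ref{bender}. Now $X^g\trianglelefteq B$. If $X^g\le K$, then $X^g\le O_t(K)\le X$, so $X^g=X$, contrary to Lemma~\ref{basic}. Hence $O_t(Y)\ne1$ and (III) holds.

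We may now assume that $X\not\le K$, so that $X^\Delta$ contains the socle of $H^\Delta$.

Suppose that this socle is a nonabelian simple group $S$. Then $F(H)\le K$ and exactly one component $N$ of $H$ lies outside $K$, so $N\trianglelefteq H$. Let $c$ be the number of components of $H$ with central quotient $S$. As $S$ is not a composition factor of $Y$, all such components of $B$ lie in $K$, and there are $c-1$ of them. Since $A\cong B$, it follows that $E(H)\not\le A$. Hence $E(H)\not\le K^*$, and we obtain $N^*$ in the same way as $N$. Thus (I) holds. Also $[N,K]\le N\cap K\le Z(N)$, so the perfect group $N$ centralises $K$. Similarly $N^*$ centralises $K^*$.

Suppose instead that the socle is elementary abelian of order $r^k$. Then $N=O_r(H)$ is transitive on $\Delta$. Since $O_r(Y)=1$, we have $O_r(B)=O_r(K)$ and $O_r(A)=O_r(K^*)$. Therefore $O_r(B)=O_r(A)^g$ is normal in both $H$ and $H^g$, and is trivial by Lemma~\ref{basic}. So $N\cap A=N\cap B=1$. It follows that $N$ is abelian and regular on both suborbits, and centralises $K$ and $K^*$. A regular abelian group is self-centralising, so (II) holds. In this case put $N^*=N$.

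In both types, $D=K\cap(K^*)^g$ is normal in $B$, and is centralised by $N$ and by $(N^*)^g$. Since $G_v=NB$ and $G_w=(N^*)^gB$, Lemma~\ref{basic} gives $D=1$. Thus $K$ embeds as a normal subgroup of $B/(K^*)^g$, as required.
\end{proof}

\section{$2$-transitive suborbits of almost simple groups}\label{s:main}

The conclusions of Theorem~\ref{main} are unchanged when $\Delta$ is replaced by $\Delta^*$, so we work under the following assumptions.

\begin{hypothesis}\label{general}
Hypothesis~\ref{hyp} holds, $G$ is almost simple with socle $L$, and $H$ has one of the types in Proposition~\ref{types}, whose notation we keep. If $L$ is of Lie type, then it is defined over $\FF_q$, where $q=p^f$ and $p$ is prime.
\end{hypothesis}

\begin{lemma}\label{socle}
Suppose that Hypothesis~\ref{general} holds. Then $L_v^\Delta$ contains the socle of $H^\Delta$. In types \textup{(I)} and \textup{(II)} we have $N,N^*\le L$.
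\end{lemma}

\begin{proof}
The socle of an almost simple primitive group is not regular \cite{LPS88}. So $L_v\ne L_w$ by Lemma~\ref{basic}, and $L_v\not\le K$. This proves the first statement. In type (I), the second holds because $G/L$ is soluble.

In type (II), suppose that the minimal normal subgroup $N$ of $H$ is not in $L$. Then $L_v\le C_H(N)$, so $L_{vw}=L\cap K$ and $L_{uv}=L\cap K^*$. Hence $L_{vw}=L_{uv}^g$ is normal in both $H$ and $H^g$, and so is trivial. Thus $|L_v|=d$ and $L_v=O_r(H)=N$, a contradiction.
\end{proof}

\subsection{Alternating and sporadic groups}
The next result overlaps with \cite{PW}. For large $d$ the proof is short, so we include it.

\begin{proposition}\label{alt}
Suppose that Hypothesis~\ref{general} holds with $L=\A_n$. Then one of \textup{(a)}, \textup{(b)}, \textup{(c)}, \textup{(e)} of Theorem~\ref{main} holds. In case \textup{(c)}, the $2$-transitive suborbits of length $d$ correspond to the non-identity elements of $\Aut(\C_{d-1})$, and the self-paired ones to the involutions.
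\end{proposition}

\begin{proof}
Since $d(d-1)$ divides $|H|$, we have $n>6$ and $G\le\Sy_n$. Suppose that $H$ is intransitive, so that $\Omega$ consists of the $k$-subsets for some $k<n/2$. If $v\cap w\ne\varnothing$, then intersection with $v$ defines a nontrivial block system on $\Delta$. Hence $\Delta$ consists of the $k$-subsets of an $(n-k)$-set. This action is $2$-transitive only if $k=1$ or $n-k=k+1$, giving (a) or (b).

If $H$ is transitive and almost simple, then (e) holds. In the remaining cases of the O'Nan--Scott theorem \cite{LPS87}, $H$ has no normal quasisimple subgroup. So $H$ has type (II) or (III), and $F(H)\ne1$. This leaves $H=(\Sy_a\wr\Sy_b)\cap G$ with $a\le4$, and $H=\AGL_k(r)\cap G$ with $n=r^k$.

In the first case the composition factors of $H$ are among $\C_2$, $\C_3$ and $\A_b$. By Lemma~\ref{hering}, $H^\Delta$ is not affine. Hence $H^\Delta$ is as in line 1 of Table~\ref{t:2tr} and $F(Y)=1$, which excludes both types.

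So $H=\AGL_k(r)\cap G$. Let $N=F^*(H)$ be the translation group. In type (III), the socle of $H^\Delta$ is $\PSL_k(r)$ and $B=N{:}P$ as in Lemma~\ref{second}. The condition on scalars holds because $r>23$ if $k\le3$. The lemma applies to $N^g\trianglelefteq B$ and gives $U\le N^g$. This is impossible, because $U$ fixes the zero vector while $N^g$ is regular.

Hence $H$ has type (II), $d=n$, and $A$ and $B$ are complements to $N$. Suppose that $k\ge2$. Since $H^1(\SL_k(r),\FF_r^k)=0$ for $r^k>625$ \cite{Bell}, each complement is the stabiliser of a vector. Multiplying $g$ on the left by a translation, we may assume that $A=B$, and that this group fixes $0$. Then $g$ fixes $0$, normalises $B^{(\infty)}=\SL_k(r)$, and permutes the stabilisers of the nonzero vectors. So $g$ acts on $\SL_k(r)$ as an element of $\GL_k(r)$ does. The permutations of the nonzero vectors that centralise $\SL_k(r)$ are the scalars. Therefore $g\in\GL_k(r)\cap G\le H$, a contradiction.

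Thus $k=1$, and $2$-transitivity gives $G=\Sy_d$. The complements to $N$ are conjugate, and each is generated by a $(d-1)$-cycle. So $N_G(B)/B\cong\Aut(\C_{d-1})$, and Lemma~\ref{basic} completes the proof.
\end{proof}

\begin{proposition}\label{spor}
Suppose that Hypothesis~\ref{general} holds. Then $L$ is neither sporadic nor ${}^2\mathrm F_4(2)'$.
\end{proposition}

\begin{proof}
We compare the maximal subgroups \cite{Atlas,DLP,Wil} with Table~\ref{t:2tr} and (H1)--(H3). The only one with a $2$-transitive action of degree greater than $625$ is $H=\PSU_3(11){:}2$ in $G=\mathrm J_4$, with $d=1332$. Here $B=N_H(P)$ for a Sylow $11$-subgroup $P$ of $G$. The group $N_G(P)/P$ is $5\times2\Sy_4$, and its subgroup $B/P$ of order $80$ is self-normalising. So $N_G(B)=B$. The $G$-conjugates of $B$ in $H$ are Sylow normalisers, and hence are $H$-conjugate. By Lemma~\ref{basic}(iii), $B$ fixes only $v$, a contradiction.
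\end{proof}

In Subsections~\ref{ss:par}--\ref{ss:as}, $L$ is of Lie type.

\subsection{Parabolic subgroups}\label{ss:par}

\begin{proposition}\label{par}
Suppose that Hypothesis~\ref{general} holds and $L_v$ is parabolic. Then $L=\PSL_2(d)$ and $\Delta=\Omega\setminus\{v\}$.
\end{proposition}

\begin{proof}
Identify $\Omega$ with the set of conjugates of $L_v$, and let $R$ be the unipotent radical of $L_v$. No other conjugate of $L_v$ contains $R$, so $R\not\le K$. Therefore $H$ has type (II), and $R=N$ is abelian and regular on $\Delta$.

Choose an apartment containing $v$ and $w$, with simple roots for which $L_v$ is standard. As $R\cap L_w=1$, the negative of each root of $R$ is a root of the unipotent radical of $L_w$. The two radicals have the same order, so $w$ is opposite to $v$. Hence $\Delta=w^R$ is the set of all parabolic subgroups opposite to $v$. In a thick spherical building any two chambers have a common opposite \cite[3.30]{Tits}, so some member of $\Delta$ is opposite to $w$. By $2$-transitivity, any two distinct members of $\Delta$ are opposite.

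Take a simple root $\alpha$ whose root group $X_\alpha$ lies in $R$, and let $1\ne x\in X_\alpha$. Then $x\in X_{-\alpha}n_\alpha X_{-\alpha}$ for some element $n_\alpha$ inducing the reflection in $\alpha$, and $X_{-\alpha}\le L_w$. Since $w^x$ is opposite to $w$, so is $w^{n_\alpha}$, and thus $w^{n_\alpha}=v$. So the reflection makes every root of $R$ negative, including the highest root. This forces $L$ to have twisted rank one. Since $R$ is abelian, $L=\PSL_2(q)$ and $d=q$.
\end{proof}

\subsection{$\mathcal C_6$-subgroups}
Here $L$ is classical of dimension $n=r^m$, with $r\ne p$ prime. By \cite[Section 4.6]{KL}, apart from some groups too small to concern us, $L_v=N.J$ with $N=r^{2m}$. Either $L=\PSL_n^\epsilon(q)$ and $J=\Sp_{2m}(r)$, or $r=2$, $\Omega^\pm_{2m}(2)\le J\le\GO^\pm_{2m}(2)$, and $H$ preserves a quadratic form on $N$.

\begin{proposition}\label{c6}
Suppose that Hypothesis~\ref{general} holds and $H$ is a $\mathcal C_6$-subgroup. Then Theorem~\ref{main}\textup{(d)} holds.
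\end{proposition}

\begin{proof}
The group $H$ has no component, so type (I) does not occur. In type (III) we have $O_r(Y)\ne1$. Then Lemma~\ref{socle} and Table~\ref{t:2tr} give $J=\SL_2(r)$ and $d=r+1$. As $r$ is odd, $L_v$ splits over $N$. Applying Lemma~\ref{second} to $N^g\trianglelefteq L_{vw}$, we find that $N^g=ZU$. A diagonal element of $J$ acting on $Z$ as $\lambda$ acts on $U$ as $\lambda^2$, and so has determinant $\lambda^3$ on $N^g$. But it lies in $L_w$, which induces $\SL_2(r)$ on $N^g$. This is a contradiction if $\lambda^3\ne1$.

So $H$ has type (II), $d=r^{2m}$, and $L_v$ splits over $N$. As $H$ is transitive on $N\setminus\{1\}$, we have $J=\Sp_{2m}(r)$. For $r=2$ and $m\ge3$ the extension does not split, by Griess \cite{Gr}. Thus $r$ is odd.
\end{proof}

We now find all the suborbits in this case. Let $L=\PSL_n^\epsilon(q)$ and $L_v=N{:}J$, where $n=r^m\ge27$ is odd and $J=\Sp_{2m}(r)$. Let $\tau$ be the central involution of $J$, and put $C=C_L(J)$. Since $\tau$ inverts $N$, the complements to $N$ in $G_v$ are the conjugates of $B=C_{G_v}(\tau)$. Similarly the complements to $N$ in $L_v$ are the conjugates of $J$. The action of $G_v$ on the cosets of $B$ is $2$-transitive.

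\begin{proposition}\label{c6exist}
With this notation, the $2$-transitive suborbits of length $n^2$ correspond bijectively to the non-identity elements of $C/\langle\tau\rangle$ centralised by $B$. The self-paired ones correspond to the involutions. The group $C$ is cyclic of order $(q-\epsilon)/\gcd(n,q-\epsilon)$ if $q$ is odd, and is elementary abelian of order $q$ if $q$ is even.
\end{proposition}

\begin{proof}
The group $J$ is perfect with trivial Schur multiplier, so we may regard it as a subgroup of $\SL_n^\epsilon(q)$. The natural module $V$ is then a Weil module for $J$. Its Brauer character takes opposite nonzero values on the two classes of transvections, and has value $\pm1$ at $\tau$ if $q$ is odd \cite{Ge}. An outer automorphism of $J$ interchanges these two classes. Hence $N_L(J)=JC$.

The $L$-conjugates of $J$ in $L_v$ are complements to $N$, and so are conjugate in $L_v$. As in Lemma~\ref{basic}(iii), $C/\langle\tau\rangle$ is therefore regular on the fixed points of $J$. For $x\in C$, the point $v^x$ is fixed by $B$ exactly when $B$ centralises $x\langle\tau\rangle$. By the proof of Proposition~\ref{c6}, each suborbit under consideration is equivalent to $[G_v:B]$. The first two statements now follow from Lemma~\ref{basic}.

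Let $R=r^{1+2m}$ be the absolutely irreducible subgroup of $\GL(V)$ that maps onto $N$. Each coset of $Z(R)$ in $R$ contains exactly one element inverted by $\tau$. These elements form a basis of $\End(V)$, which $J$ permutes with two orbits. So $\End_J(V)$ has dimension two, and is spanned by $1$ and $\tau$. Since $J$ is perfect, each element of $C$ is represented by a matrix in $\End_J(V)$.

Suppose that $q$ is odd. The eigenspaces of $\tau$ have dimensions $(n\pm1)/2$. So the centraliser of $J$ in $\PGL_n^\epsilon(q)$ consists of the elements acting as $\lambda$ on the larger eigenspace and as $1$ on the smaller, where $\lambda^{q-\epsilon}=1$. Such an element lies in $L$ if and only if $\lambda^{(n+1)/2}$ is an $n$th power in $\C_{q-\epsilon}$. As $(n+1)/2$ is coprime to $n$, this means that $\lambda$ is an $n$th power, and $C$ is as stated.

Suppose that $q$ is even. Then $(1+\tau)^2=0$. Up to scalars, the units of $\End_J(V)$ are the unipotent elements $x_\mu=1+\mu(1+\tau)$, and $x_\mu x_\nu=x_{\mu+\nu}$. In the linear case $\mu$ ranges over $\FF_q$. In the unitary case the adjoint of $x_\mu$ is $x_{\mu^q}$, so $x_\mu$ preserves the form up to a scalar exactly when $\mu\in\FF_q$. In both cases $C$ is isomorphic to the additive group of $\FF_q$.
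\end{proof}

\subsection{The other subgroups that are not almost simple}

\begin{proposition}\label{other}
Suppose that Hypothesis~\ref{general} holds, $L$ is of Lie type, and $H$ is neither parabolic nor a $\mathcal C_6$-subgroup. Then $H$ is almost simple.
\end{proposition}

\begin{proof}
Suppose not, so that Proposition~\ref{lists} applies.

\medskip\noindent
\textit{Claim 1: $H$ has no component, and $H^\Delta$ is affine.}

\medskip
Suppose that $H$ has type (I), and let $S$ be the socle of $H^\Delta$. Then $K\ne1$, as $H$ is not almost simple, so $F^*(K)$ is isomorphic to a nontrivial normal subgroup of $F^*(Y)$. Proposition~\ref{lists}(ii) excludes lines 1 and 6 of Table~\ref{t:2tr}, and shows that $S$ has characteristic $p$. Hence $P=O_p(K)\ne1$. The image of $P$ in $A/K^*$ lies in the unipotent radical, so it is not centralised by the parabolic subgroup induced by $A\cap N^*$. Since $N^*\le L$, we get $1\ne[P,B\cap L]\le P\cap L$. This contradicts Proposition~\ref{lists}(i).

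In type (II), $E(H)\le K$ and $K$ is isomorphic to a normal subgroup of $Y$. So if $H$ has a component, then it has exactly one, and the quotient $Y$ of $H/E(H)$ is insoluble. This contradicts Proposition~\ref{lists}(iii).

In type (III) there is no component, so the nonabelian composition factors of $H$ lie in $\mathcal X$. If $H^\Delta$ were almost simple, it would be as in line 1 of Table~\ref{t:2tr}, contrary to $O_t(Y)\ne1$. This proves Claim 1.

\medskip
Thus $H$ is in one of the families (1)--(3) of Proposition~\ref{lists}(iv). Write $d=r^k$. By Lemma~\ref{socle}, $Y$ is the group induced by $H$ on an $H$-chief factor $W$ of $L_v$ of order $r^k$.

\medskip\noindent
\textit{Claim 2: $H$ is the normaliser of a maximal torus $T$ of $L$, it has type \textup{(II)}, $N=O_r(T)$, and $k\le2$.}

\medskip
In families (2) and (3), an abelian chief factor of $L_v$ of order greater than $625$ has $r\le3$, so $k\ge6$. All composition factors of the group induced on it lie in $\mathcal X$. Indeed, field automorphisms of prime order at least $5$ occur only for subfield subgroups, where they centralise $L_v$. This contradicts Lemma~\ref{hering}.

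So $H=N_G(T)$. Let $\widehat T$ be the intersection of $H$ with the corresponding torus in the group of inner-diagonal automorphisms. This is an abelian normal subgroup, so it centralises $W$. We may regard $W$ as a section of $T$ or of $L_v/T$.

The standard Frobenius map gives an automorphism $\varphi$ of $L$ that acts on $T$ as the $p$th power map and centralises $L_v/T$. Thus $\varphi$ acts on $W$ as a scalar. The composition factors of $L_v/T$ lie in $\mathcal X$, except for $\C_n$ in type $\GL_1^\epsilon(q^n)$ and $\C_5$ in $\mathrm E_8(q)$. These exceptions are induced by powers of $\varphi$, and are centralised by $H$. Graph automorphisms contribute only $\C_2$ and $\C_3$. Hence Lemma~\ref{hering} gives $k\le2$, and so $r>25$. It follows that $W$ is a section of $T$. Then $T\not\le K$, since otherwise $W$ would also be a section of $L_v/T$. So $H$ has type (II) and $N=O_r(T)$, proving Claim 2.

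\medskip
Suppose that $k=2$. Then $H$ is transitive on the $r+1\ge30$ subgroups of order $r$ in $N$. Consider the tori in family (1) whose Sylow $r$-subgroup has rank two. For $\PSL_3^\epsilon(q)$, $\Sp_4(q)$ and $\mathrm G_2(q)$, the image of $H$ in $\PGL_2(r)$ is dihedral of order at most $12$. For $\POm_8^+(q)$, ${}^3\mathrm D_4(q)$, ${}^2\mathrm F_4(q)$, $\mathrm F_4(q)$ and $\mathrm E_8(q)$ it lies in $\Sy_4$, except when $L=\mathrm E_8(q)$ and
\[
L_v=(q^4\pm q^3+q^2\pm q+1)^2.(5\times\SL_2(5)).
\]
Here the image is $\A_5$, so transitivity requires $r=29$ or $59$. However $r$ divides $|T|$, so $r\equiv1\pmod5$. Thus $k\ne2$.

Hence $k=1$ and $Y=\C_{r-1}$. As $T\le N\times K$ and $K$ embeds in $Y$, the torus $T$ is cyclic, and
\[
|T|\le r(r-1),\qquad 626\le r-1\le|H:\widehat T|.
\]
If $L=\PSL_n^\epsilon(q)$, put $x=nf$. Then $|H:\widehat T|\le2x$ and $|T|\ge q^{n-1}/(2n)\ge2^{x/2}/(2x)$. So $x\ge313$ and $2^{x/2}\le4x^2(2x+1)$, which is false. For the other cyclic tori in family (1) we have $|H:\widehat T|\le30f$ and $|T|\ge q/4$. So $f\ge21$ and $2^{f-2}\le30f(30f+1)$, which is also false.
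\end{proof}

\subsection{Almost simple subgroups}\label{ss:as}
Now let $H$ be almost simple with socle $S$. Then $K=1$, $G_v=SB$ and $G_w=S^gB$. The group $\langle S,S^g\rangle$ is normalised by $B$, and hence by $G_v$ and $G_w$. Therefore
\begin{equation}\label{gen}
\langle S,S^g\rangle=L.
\end{equation}

\begin{lemma}\label{st}
Suppose that Hypothesis~\ref{general} holds, that $H$ is almost simple, and that $S$ is as in one of lines $2$--$5$ of Table~\ref{t:2tr}, with $Q$ a power of $p$. Let $M$ be an $\overline{\FF}_pL$-module containing a vector fixed by $S$ but not by $L$. Then $\dim M\ge d-1$ if $S$ has twisted rank one, and $\dim M\ge Q$ otherwise.
\end{lemma}

\begin{proof}
Since $g\in L$, some $x\in M$ is fixed by $S^g$ but not by $L$. By \eqref{gen}, $S$ does not fix $x$. On the other hand $B\cap S=(A\cap S)^g\le S^g$ by Lemma~\ref{parchar}, so $B\cap S$ fixes $x$.

Suppose that $S$ has twisted rank one. The $S$-module generated by $x$ is a quotient of the permutation module on $\Delta$, and $S$ acts nontrivially on it. That permutation module is the direct sum of a trivial module and the irreducible Steinberg module of dimension $d-1$. So $\dim M\ge d-1$.

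If $S=\PSL_m(Q)$ with $m\ge3$, then $S$ is generated by $B\cap S$ and a subgroup $\SL_2(Q)$ that meets $B$ in a Borel subgroup. This $\SL_2(Q)$ does not fix $x$, and the same argument applies to it.
\end{proof}

\begin{proposition}\label{geom}
Suppose that Hypothesis~\ref{general} holds, $L$ is classical and $H$ is almost simple. Then $H$ is a $\mathcal C_9$-subgroup.
\end{proposition}

\begin{proof}
Suppose not. We compare the lists in \cite{BHR,Kl,KL} with Table~\ref{t:2tr}, using the isomorphisms
\[
\Omega_3(Q)\cong\PSL_2(Q),\qquad\POm_4^-(Q)\cong\PSL_2(Q^2),\qquad\POm_6^+(Q)\cong\PSL_4(Q).
\]
A subgroup that induces a graph or graph-field automorphism of $\PSL_m(Q)$, $m\ge3$, has no $2$-transitive action of degree $d$. This removes the types $\GL_1(q)\oplus\GL_m(q)$ and $\GL_m(Q).2$, and the type $\GO_6^+(q)$ in $\Sp_6(q)$ or $\Omega_7(q)$. The other candidates of linear or unitary type in $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$ have a nontrivial cyclic normal subgroup. What remains is listed in Table~\ref{t:geom}, where $b$ is prime.

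\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
\hline
Line&$L$&Type of $H$, respectively\\ \hline
1&$\PSp_{2b}(q)$, $\Omega_{3b}(q)$, $\POm^-_{4b}(q)$&$\Sp_2(q^b)$, $\GO_3(q^b)$, $\GO_4^-(q^b)$\\
2&$\Sp_4(q)$, $q$ even&$\GO_4^-(q)$\\
3&$\PSL_2(q_0^b)$, $\PSU_3(q_0^b)$, $\PSL_3(q_0^2)$&$\GL_2(q_0)$, $\GU_3(q_0)$, $\GU_3(q_0)$\\
4&$\PSL_3^\epsilon(q)$, $\PSL_4^\epsilon(q)$&$\GO_3(q)$, $\GO_4^-(q)$\\
5&$\PSL_n(q_0^b)$ with $n\ge3$, $\PSL_6^\epsilon(q)$&$\GL_n(q_0)$, $\GO_6^+(q)$\\
6&$\PSL_n^\epsilon(2)$ or $\Sp_n(2^b)$&$\Sp_n(2)$\\
7&$\POm_{6b}^+(q)$&$\GO_6^+(q^b)$\\
8&$\Omega_n^\pm(2)$&$\Sp_{n-2}(2)$\\ \hline
\end{tabular}
\medskip
\caption{Candidates in Proposition~\ref{geom}}\label{t:geom}
\end{table}

Let $V$ be the natural module, of dimension $n$, with scalars extended to $\overline{\FF}_p$. For a perfect subgroup $X\le L$, let $\widetilde X$ be the perfect subgroup of the matrix group that maps onto $X$. In lines 3--6 there is a module $V'$, equal to a Frobenius twist of $V$ or of its dual, that is isomorphic to $V$ for $\widetilde S$ but not for $\widetilde L$.

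\medskip\noindent
\emph{Lines $1$ and $2$.}\quad A graph automorphism of $\Sp_4(q)$ carries line 2 to line 1. In line 1, $S$ centralises the field $\FF_{q^b}$ inside $\End(V)$, and $L$ does not. So Lemma~\ref{st} gives $n^2\ge d-1\ge625$. In the three cases this reads
\[
4b^2\ge q^b\ge625,\qquad 9b^2\ge q^b\ge625\ \text{with $q$ odd},\qquad 16b^2\ge q^{2b}\ge625.
\]
None of these has a solution.

\medskip\noindent
\emph{Lines $3$ and $4$.}\quad The module $W=\Hom(V,V')$ has dimension at most $16$. Both $W$ and its dual contain a nonzero $\widetilde S$-fixed vector, so $S$ fixes an element of rank one in the $L$-module $\End(W)$. This element is not fixed by $L$, because $W$ has no $\widetilde L$-invariant $1$-space. Lemma~\ref{st} gives $256\ge d-1$, a contradiction.

\medskip\noindent
\emph{Lines $5$ and $6$.}\quad Put $P=B^{(\infty)}=(A^{(\infty)})^g\le S\cap S^g$. In line 6, $P=\Omega_n^\pm(2)$ is irreducible on $V$. In line 5, the $\widetilde P$-module $V$ is a non-split extension of two non-isomorphic irreducible modules. These have dimensions $1$ and $n-1$, or are the natural module for $\SL_3(q)$ and its dual. In each case $\End_{\widetilde P}(V)$ has dimension one, and hence so does $\Hom_{\widetilde P}(V,V')$. An $\widetilde S$-isomorphism $V\to V'$ is therefore also an $\widetilde S^g$-isomorphism. By \eqref{gen} it is an $\widetilde L$-isomorphism, a contradiction.

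\medskip\noindent
\emph{Line $7$.}\quad Define $P$ as above. Now $V$ is the direct sum of $b$ Frobenius twists of a $6$-dimensional module. As in line 5, each summand has only scalar $\widetilde P$-endomorphisms. Different summands have no common $\widetilde P$-composition factor. So $\End_{\widetilde P}(V)$ has dimension $b$, and equals both $\End_{\widetilde S}(V)$ and $\End_{\widetilde S^g}(V)$. By \eqref{gen}, this contradicts the absolute irreducibility of $\widetilde L$.

\medskip\noindent
\emph{Line $8$.}\quad Here $G=L$, and $v$ and $w$ are nonsingular vectors over $\FF_2$. The group $B\cong\GO_{n-2}^\pm(2)$ is irreducible on $v^\perp/\langle v\rangle$, so $w\notin v^\perp$. Then $\langle v,w\rangle$ is non-degenerate, and $G_{vw}=\Omega(\langle v,w\rangle^\perp)$. This group is perfect, whereas $B$ is not.
\end{proof}

\begin{proposition}\label{exc}
There is an absolute constant $c$ such that, if Hypothesis~\ref{general} holds with $L$ exceptional and $H$ almost simple, then $d<c$.
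\end{proposition}

\begin{proof}
Write $L=O^{p'}(\overline G_\sigma)$, where $\overline G$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism. We may assume that $|H|$ exceeds any fixed constant. By Liebeck and Seitz \cite{LS90,LS98}, $S$ is then of Lie type in characteristic $p$, of rank at most $8$, and one of the following holds:
\begin{description}
\item[(i)] $S=O^{p'}(\overline G_\delta)$ for a Steinberg endomorphism $\delta$ of which $\sigma$ is a proper power;
\item[(ii)] $S$ lies in a proper closed connected semisimple $\sigma$-stable subgroup $\overline X$ of $\overline G$.
\end{description}
In particular we may assume that $S$ is as in one of lines 2--5 of Table~\ref{t:2tr}. Each nontrivial composition factor $V$ of $\Lie(\overline G)$ is irreducible for $L$, and has dimension at most $248$.

In case (i), $V$ and its twist $V^\delta$ are isomorphic for $S$, but not for $L$, by Steinberg's theorems. Put $M=\Hom(V,V^\delta)$.

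In case (ii), $V$ can be chosen to be reducible for $\overline X$. If there is only one nontrivial factor, this follows by considering the submodule $\Lie(\overline X)$. Otherwise, as Suzuki groups do not arise in (ii), we have $(\overline G,p)=(\mathrm G_2,3)$ or $(\mathrm F_4,2)$, and no proper subgroup of positive dimension is irreducible on both factors \cite{LS04}. So the perfect group $S$ stabilises a proper nonzero subspace of $V$, say of dimension $j$, and fixes the corresponding vector in $M=\bigwedge^jV$.

In both cases $M$ contains a vector fixed by $S$ and not by $L$, and $\dim M\le2^{248}$. Lemma~\ref{st} now bounds $Q$, and hence $d$.
\end{proof}

\subsection{Examples with almost simple stabilisers}
Suppose that $G_v$ is almost simple and has a $2$-transitive action with point stabiliser $B$, as in Table~\ref{t:2tr}. Then $Z(B)=1$. So, by Lemma~\ref{basic}(ii), every involution in $C_G(B)$ gives a $G$-vertex-primitive $(G,2)$-arc-transitive graph. We use this to show that both parts of Theorem~\ref{main}(e) occur with unbounded valency.

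\begin{example}
Let $r>625$ be a prime with $r\equiv1\pmod8$. Let $H=\PGL_2(r)$ act on the $n=r(r-1)/2$ cosets of a dihedral subgroup of order $2(r+1)$. By \cite{LPS87}, $H$ is maximal in $G=H\A_n$. The subgroup $B=\AGL_1(r)$ is transitive on the $n$ points, with stabiliser of order $2$. So its centraliser in $\Sy_n$ is cyclic of order $(r-1)/2$. The involution in this centraliser is a square, and hence lies in $\A_n$. We obtain a graph of valency $r+1$.
\end{example}

\begin{example}
Let $d>625$ with $d\equiv2\pmod{10}$. Let $V$ be the subspace of $\FF_5^d$ of vectors with coordinate sum zero, with the standard form, and let $G=\Omega(V)$. If $\rho_y$ is the reflection in $y$, then $-\rho_y\in G$ exactly when $d\cdot(y,y)$ is a square. The elements $-\rho_y$ with $y=e_i-e_j$ therefore generate a subgroup $H\cong\Sy_d$ of $G$. It lies in no geometric subgroup, and $d!>5^{3d}$, so it is maximal by Liebeck's bound on the orders of $\mathcal C_9$-subgroups \cite{Lie85}. For $y=(d-1,-1,\dots,-1)$, the involution $-\rho_y$ lies in $G$ and centralises $B=\Sy_{d-1}$. We obtain a graph of valency $d$.
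\end{example}

\begin{remark}\label{many}
More generally, let $G=L$ be classical with $q$ odd, and let $G_v$ and $B$ be as above. Suppose that the natural module is a direct sum of four nonzero $B$-invariant subspaces, mutually orthogonal if there is a form. Of the sixteen sign changes on the summands, at least four lie in the quasisimple matrix group. One of these is not scalar, and so a graph exists. For instance, let $G_v$ have socle $\A_d$, acting on a Specht module in characteristic $p>d$. By the branching rule, a graph exists whenever $G_v$ is maximal and the partition has at least four distinct part sizes.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $G$ be as in Theorem~\ref{main}. By Proposition~\ref{types} we may assume that Hypothesis~\ref{general} holds. Propositions~\ref{alt} and~\ref{spor} deal with alternating and sporadic socles, so let $L$ be of Lie type. If $G_v$ is parabolic, then (a) holds by Proposition~\ref{par}. If $G_v$ is a $\mathcal C_6$-subgroup, then (d) holds by Proposition~\ref{c6}. Otherwise $G_v$ is almost simple by Proposition~\ref{other}, and Propositions~\ref{geom} and~\ref{exc} give (e) or (f). This proves Theorem~\ref{main}.

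For the parameters in Theorem~\ref{weil}, the subgroup $r^{2m}{:}\Sp_{2m}(r)$ is maximal in $\PSL_n^\epsilon(q)$ by \cite[Tables 3.5.A and 3.5.B]{KL}. So that theorem is the case $G=L$ of Proposition~\ref{c6exist}.

Finally, let $G$ be as in Corollary~\ref{faithful}. By \cite[Theorem A]{P88}, either $G$ is almost simple or $G$ has a regular normal subgroup $R$. In the second case we identify $\Omega$ with $R$, so that $G_v$ acts by automorphisms. Primitivity implies that $\Delta$ generates $R$, so $G_v$ is faithful on $\Delta$. In the first case we apply Theorem~\ref{main}. Faithfulness is clear in (a), (c), (e) and (f). In (d), $L_v$ is faithful on $\Delta$, so the kernel $K$ centralises $L_v$. Then $K$ embeds in $Y$ as a subgroup centralising the image of $L_{uv}\cong\Sp_{2m}(r)$. But $C_G(O_r(L_v))=O_r(L_v)$ for odd $r$ by \cite[Section 4.6]{KL}, so in fact $K\le L_v$ and $K=1$. Only the Odd graphs remain, and the corollary follows. \qed

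\end{document}
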